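# On the Degenerate Multiplicity of the Loop Algebra for Vertex Models of Any Simple Lie Algebra at Roots of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a root of unity, the transfer matrix of a trigonometric vertex model commutes with a loop algebra in the commensurate sector. We determine the representation generated by every highest weight vector in this sector: it is the full Weyl module, whether or not its evaluation parameters are distinct. Any other vector of the same weight generates a strictly larger representation. The result holds for irreducible chains of fundamental modules of any simple Lie algebra, when the lacing number divides the order $N$ of $q^2$. It also holds for irreducible XXZ chains of spin $s<N/2$. For the six-vertex model this proves Deguchi's Weyl module conjecture for all non-resonant inhomogeneities, with no continuity assumption on the Bethe roots. We show that the conjecture can fail at resonance.

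## 1 Introduction

The periodic XXZ chain,

$$H_{XXZ}=\frac12\sum_{j=1}^L\Big(\sigma_j^X\sigma_{j+1}^X+\sigma_j^Y\sigma_{j+1}^Y+\frac{q+q^{-1}}2\,\sigma_j^Z\sigma_{j+1}^Z\Big),$$

has large spectral degeneracies when $q^2$ is a primitive $N$th root of unity. Deguchi, Fabricius and McCoy [11] traced them to four operators $S^{\pm(N)}$, $T^{\pm(N)}$. In the sector $S^Z\equiv0\pmod N$ these commute with $H_{XXZ}$ and generate the $sl_2$ loop algebra. The basic question is how many independent eigenvectors they produce from a given one.

Fabricius and McCoy [12] conjectured that a Bethe state with $R$ down spins is a highest weight vector, and proposed its Drinfeld polynomial, of degree $r=(L-2R)/N$. Counting complete strings suggests the multiplicity $2^r$ [8]. Deguchi [9] derived this value under two assumptions: that the Bethe roots are continuous in $q$, and that the $r$ evaluation parameters are distinct. The second is essential to his argument, which passes through irreducibility. In [10] he found a Bethe state of an inhomogeneous chain that generates a reducible representation. He conjectured there that regular Bethe states always generate Weyl modules in the sense of Chari and Pressley [6].

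Korff and McCoy [22] extended the symmetry to higher spin and, at odd roots of unity, to higher rank. They discussed the degeneracies in terms of irreducible representations. More recent studies of the spin-$\frac12$ chain use $Q$-operators, $Q$-systems and twisted sectors [26, 18, 19]. To our knowledge, the Weyl module conjecture has remained open, and no general multiplicity formula has appeared for other Lie algebras.

We obtain such a formula for every simple Lie algebra. Under the hypotheses of Theorem 1, a nonzero vector $v$ of dominant loop algebra weight $\sum_ir_i\omega_i^\vee$ generates a representation of dimension at least

$$\prod_i d_i^{\,r_i},$$

where the $d_i$ are the dimensions of the fundamental Weyl modules. Equality holds exactly when $v$ is a highest weight vector. Nothing is assumed about evaluation parameters, and $v$ need not come from the Bethe ansatz. The proof uses $q$-vertex operators to embed the whole commensurate sector in a completed level one representation of a classical affine Lie algebra.

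The paper is organized as follows. Section 2 defines the chains and their transfer matrices. Section 3 derives the loop algebra symmetry, and Section 4 treats Weyl modules and level one representations. In Section 5 we prove the multiplicity formula and apply it to regular Bethe states. Section 6 gives examples.

## 2 Quantum spaces and the transfer matrix

### 2.1 Quantum spaces

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_1,\dots,\alpha_n$, and let $-\alpha_0$ be its highest root. Short roots have $(\alpha,\alpha)=2$. For $0\le i\le n$ put

$$\ell_i=(\alpha_i,\alpha_i)/2,\qquad \alpha_i^\vee=\alpha_i/\ell_i,\qquad q_i=q^{\ell_i},\qquad \nu(i)=(\nu,\alpha_i^\vee).$$

The lacing number is $\ell=\ell_0$. Define positive integers $c_i$ by $c_0=1$ and $\sum_ic_i\alpha_i^\vee=0$, and put $h^\vee=\sum_ic_i$.

The algebra $U_q(\hat{\mathfrak g})$, without degree operator, has generators $E_i,F_i,K_i^{\pm1}$ for $0\le i\le n$, with

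$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$

Write $E_i^{(m)}=E_i^m/[m]_{q_i}!$, and similarly $F_i^{(m)}$. On a vector of weight $\nu$ we have [24, §23.1.3]

$$E_i^{(k)}F_i^{(m)}=\sum_{t\ge0}\begin{bmatrix}k-m+\nu(i)\\ t\end{bmatrix}_{q_i}F_i^{(m-t)}E_i^{(k-t)} .\tag{1}$$

The same formula holds with $E,F$ interchanged and $\nu$ replaced by $-\nu$.

A *site module* is a finite-dimensional type 1 module $W$ over $\mathbb C(q)$ with a weight of multiplicity one that is greater than all its other weights. It comes with a basis of weight vectors in which all divided powers have entries in $\mathbb C[q^{\pm1}]$. Examples are the fundamental modules, whose only nontrivial Drinfeld polynomial is $1-u$, and the spin $s$ evaluation modules for $\mathfrak g=sl_2$ [5, 16].

Let $W(z)$ be obtained by $E_0\mapsto zE_0$, $F_0\mapsto z^{-1}F_0$. The quantum space of the chain is

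$$M=W_1(z_1)\otimes\cdots\otimes W_L(z_L),\qquad z_j\in\mathbb C^\times .\tag{2}$$

The chosen bases allow us to specialize $q$ to any nonzero complex number.

### 2.2 Admissible site modules

For an affine weight $\Lambda=k\Lambda_0+\nu$ we call $\nu$ the finite part and put $\Lambda(i)=k\delta_{i0}+\nu(i)$. Its level is $k=\sum_ic_i\Lambda(i)$. It is dominant if all $\Lambda(i)$ are nonnegative integers.

**Definition 1.** A site module $W$ is *$k$-admissible* if, over $\mathbb C(q)$, we have $\sum_{i=0}^nF_i^{\Lambda(i)+1}W\ne W$ for every dominant $\Lambda$ of level $k$.

**Proposition 1.** *Every fundamental module is $k$-admissible for all $k\ge1$. For $\mathfrak g=sl_2$, the spin $s$ module is $k$-admissible for all $k\ge2s$.*

*Proof.* Let $w_0,\dots,w_{2s}$ be the weight basis of the spin $s$ module, in decreasing order of weight. The sum in Definition 1 is spanned by the $w_j$ with $j>\Lambda(1)$ or $j<2s-\Lambda(0)$. The index $j=\min(2s,\Lambda(1))$ satisfies neither inequality.

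Admissibility is unaffected by rescaling $F_0$. After such a rescaling, a fundamental module has a global basis $\{G(\pi)\}$, and $F_i^mW$ is spanned by the $G(\pi)$ with $\varepsilon_i(\pi)\ge m$ [21]. We therefore need a crystal element with $\varepsilon_i(\pi)\le\Lambda(i)$ for all $i$.

By [27], the crystal is a finite set of piecewise linear paths $\pi(t)$ in the real weight space of $\mathfrak g$, with Littelmann's root operators [23]. Thus $\varepsilon_i(\pi)=-\min_t(\pi(t),\alpha_i^\vee)$. If this number is positive, then $\tilde e_i\pi=\pi+\psi\alpha_i$. Here the function $\psi$ vanishes up to a starting time $t_0$, is positive afterwards, and $(\pi(t_0),\alpha_i^\vee)=1-\varepsilon_i(\pi)$.

Suppose that the required element does not exist. Then there is a cycle of steps $\pi\mapsto\tilde e_i\pi$, each with $\varepsilon_i(\pi)>\Lambda(i)$. Let $t_0$ be the least starting time in the cycle. The point $p=\pi(t_0)$ is the same for all its paths.

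The terms $\psi(t)\alpha_i$ sum to zero along the cycle, and a nontrivial linear relation among $\alpha_0,\dots,\alpha_n$ involves all of them. Taking $t$ slightly greater than $t_0$, we see that every $i$ occurs in a step starting at $t_0$. Hence $(p,\alpha_i^\vee)\le-\Lambda(i)$ for all $i$. Multiplying by $c_i$ and summing gives $0\le-k$, a contradiction. ∎

### 2.3 Transfer matrix

Let $A$ be a finite-dimensional auxiliary module. A monodromy matrix is a weight-preserving operator $\mathcal R$ on $A\otimes M$ such that $\mathcal R\,\Delta(x)=\Delta^{\rm op}(x)\,\mathcal R$ for all divided powers $x$. The usual product of $R$-matrices, with denominators cleared, has this property for generic $q$ and hence after specialization. Put

$$\mathcal T(X)={\rm tr}_A\big((X\otimes1)\mathcal R\big),\qquad X\in{\rm End}\,A .$$

The periodic transfer matrix is $\mathcal T(1)$. We write $K_\beta$ for the operator that multiplies vectors of weight $\xi$ by $q^{(\beta,\xi)}$, with a fixed choice of $\log q$.

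## 3 The loop algebra symmetry at roots of unity

### 3.1 Roots of unity conditions

From now on $\zeta^2$ is a primitive $N$th root of unity, where $N\ge2$ is divisible by $\ell$. For $\mathfrak g$ of type $A$, $D$ or $E$ we have $\ell=1$, so every root of unity $\zeta\neq\pm1$ is allowed. Put $N_i=N/\ell_i$. Unless stated otherwise, $q=\zeta$, so that $q_i^2$ has order $N_i$.

Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and let $\omega_i^\vee$ be the fundamental coweights.

**Definition 2.** The *commensurate sector* $X^c$ of a module $X$ is the sum of the weight spaces with finite part $N\mu$, where $\mu\in P^\vee$. We call $\mu$ the *reduced weight*.

For $sl_2$ this is the sector $2S^Z\equiv0\pmod N$, which contains the sectors considered in [9].

On the weight space $M_\nu\subset M^c$ we define the transfer matrix by $\tau=\mathcal T(K_\nu)$. For irreducible $A$, the twist $K_\nu$ is a constant times a diagonal matrix of signs. If $\zeta^N=1$, the signs are trivial and the constant depends only on $\mu$ modulo $Q^\vee$, so the model is periodic. For the six-vertex model with $S^Z\equiv0\pmod N$, $\tau$ is the periodic transfer matrix multiplied by the sign $\zeta^{S^Z}$.

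### 3.2 Commutation relations at roots of unity

**Proposition 2.** *On $M^c$, the operators $E_i^{(N_i)}$ and $F_i^{(N_i)}$ commute with $\tau$.*

*Proof.* In Sweedler's notation, $1\otimes x=\sum(S^{-1}(x_{(2)})\otimes1)\,\Delta^{\rm op}(x_{(1)})$. Cyclicity of the trace then gives

$$x\,\mathcal T(X)=\sum\mathcal T\big(x_{(1)}XS^{-1}(x_{(3)})\big)\,x_{(2)} .$$

We apply this to $X=K_\beta$, dropping the index $i$ from $E,F,K,q$. The iterated coproducts of $E^{(m)}$ and $F^{(m)}$ are the sums over $a+b+c=m$ of

$$q^{ab+ac+bc}E^{(a)}K^{b+c}\otimes E^{(b)}K^c\otimes E^{(c)},\qquad q^{-ab-ac-bc}F^{(a)}\otimes K^{-a}F^{(b)}\otimes K^{-a-b}F^{(c)} .$$

Also $S^{-1}E=-EK^{-1}$ and $S^{-1}F=-KF$. Summing over $c$ by the $q$-binomial theorem, we find on a vector of weight $\nu$

$$E^{(m)}\mathcal T(K_\beta)=\sum_{b=0}^mq^{b(m-b)}\prod_{j=b+1}^m\big(1-q^{2j+\beta(i)+\nu(i)}\big)\;\mathcal T\big(E^{(m-b)}K^bK_\beta\big)E^{(b)},$$

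$$F^{(m)}\mathcal T(K_\beta)=\sum_{b=0}^mq^{(m-b)(b-\nu(i))}\prod_{j=b+1}^m\big(1-q^{-2j-\beta(i)+\nu(i)}\big)\;\mathcal T\big(F^{(m-b)}K^mK_\beta\big)F^{(b)} .$$

Take $m=N_i$ and $\beta=\nu\in NP^\vee$. The factor with $j=m$ vanishes, so only $b=m$ remains. Finally $K_i^{N_i}K_\nu=K_{\nu\pm N_i\alpha_i}$, because $K_i^{2N_i}=1$. ∎

### 3.3 The algebra generated by the divided powers

Let $\mathfrak a$ be the derived affine Lie algebra whose Cartan matrix is the transpose of that of $\hat{\mathfrak g}$. Let $\mathfrak L$ be its quotient by the center. In types $A,D,E$ we have $\mathfrak L=\mathfrak g[t,t^{-1}]$. For $B_n,C_n,F_4,G_2$ it is the twisted loop algebra of type $A_{2n-1}^{(2)},D_{n+1}^{(2)},E_6^{(2)},D_4^{(3)}$, respectively.

We also need modules of positive level. Let $V(\Lambda)$ be the integrable highest weight module over $\mathbb C(q)$, with highest weight vector $v_\Lambda$. It is graded by the depth $D$, which counts factors $F_0$. We specialize it at $q=\zeta$ using the lattice generated from $v_\Lambda$ by the $F_i^{(m)}$.

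Let $V^\vee(\Lambda)$ be the graded dual of this specialization. The action on it is defined by the anti-automorphism $\omega$ that interchanges $E_i,F_i$ and fixes $K_i$.

The form $N(\cdot,\cdot)$ is even on $Q^\vee$. We can therefore choose a bimultiplicative map $\gamma:Q^\vee\times Q^\vee\to\{\pm1\}$ with $\gamma(\beta,\beta)=\zeta^{N^2(\beta,\beta)/2}$, as in the Frenkel–Kac construction [20]. With $\sigma_i=\zeta^{NN_i}=\pm1$, it satisfies

$$\gamma(\alpha_i^\vee,\alpha_i^\vee)=\sigma_i,\qquad \gamma(\alpha_i^\vee,\alpha_j^\vee)\gamma(\alpha_j^\vee,\alpha_i^\vee)=\sigma_j^{(\alpha_i^\vee,\alpha_j)} .\tag{3}$$

Put $\gamma_i(\mu)=\gamma(\alpha_i^\vee,\mu-\mu_0)$, where $\mu_0$ is a fixed representative of the coset $\mu+Q^\vee$.

**Proposition 3.** *Let $X=M$ and $k=0$, or let $X=V^\vee(\Lambda)$ with $\Lambda$ of level $N_0$ and $k=1$. On vectors of reduced weight $\mu$ put*

$$h_i=k\delta_{i0}+(\mu,\alpha_i),\qquad e_i=\gamma_i(\mu)E_i^{(N_i)},\qquad f_i=\sigma_i^{h_i}\gamma_i(\mu)F_i^{(N_i)} .\tag{4}$$

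*These operators make $X^c$ an integrable $\mathfrak a$-module of level $k$. In particular, $M^c$ is an $\mathfrak L$-module.*

*Proof.* The operators $e_j$ and $f_j$ shift $\mu$ by $\pm\alpha_j^\vee$, which gives the Cartan relations. By (3), the products $e_if_j$ and $f_je_i$ carry the same sign factor. Hence $[e_i,f_j]=0$ for $i\ne j$. For $i=j$ the common sign is $\sigma_i^{h_i+1}$.

The $i$th label of the original weight is $N_ih_i$, and at $q=\zeta$

$$\begin{bmatrix}N_ih_i\\ t\end{bmatrix}_{q_i}=0\quad(0<t<N_i),\qquad \begin{bmatrix}N_ih_i\\ N_i\end{bmatrix}_{q_i}=\sigma_i^{h_i-1}h_i .$$

So (1) gives $[e_i,f_i]=h_i$.

For fixed $i$, grouping weight spaces along $\alpha_i$-strings splits $X^c$ into finite-dimensional $sl_2$-modules. For $j\neq i$, the operator $e_j$ maps one such summand to another. In the finite-dimensional $sl_2$-module of linear maps between them, $e_j$ is a lowest weight vector of weight $(\alpha_j^\vee,\alpha_i)$, or zero. It is therefore killed by $({\rm ad}\,e_i)^{1-(\alpha_j^\vee,\alpha_i)}$. The same argument applies to the $f$'s, so the Serre relations hold.

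The canonical central element is $\sum_im_ih_i$, where $m_0=1$ and $\sum_im_i\alpha_i=0$. It acts by $k$. ∎

### 3.4 Remarks on earlier work

Propositions 2 and 3 are variants of known results, included to fix all signs. For the symmetry see [11, 22]. Intertwining relations of the kind used in Proposition 2 go back to Pasquier and Saleur [28]. The passage from $X$ to $X^c$ is Littelmann's contraction [23], which McGerty [25] used to construct representations of the Langlands dual Kac–Moody algebra.

## 4 Weyl modules and level one representations

Write $\mathfrak L=\mathfrak L^-\oplus\mathfrak L^0\oplus\mathfrak L^+$ according to the sign of the finite weight. A nonzero vector is a *highest weight vector* if it is killed by $\mathfrak L^+$ and is a joint eigenvector of the abelian algebra $\mathfrak L^0$. For $sl_2$ this is the definition in [9].

Among the finite-dimensional modules generated by a highest weight vector with given eigenvalues, there is one of which all others are quotients. It is called the (local) *Weyl module* [6, 3]. Below, ${\rm ch}$ is the character with respect to finite weights, and inequalities between characters are coefficientwise.

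Let $H=\bigoplus_jH_j$ be an irreducible integrable highest weight $\mathfrak a$-module of level one, graded by depth. Let $\mathfrak n\subset\mathfrak a$ be generated by $e_0,\dots,e_n$, and let $w_0$ be the longest element of the finite Weyl group. We use two published results. Both require $\mathfrak a$ to be simply laced or twisted, which is the reason for the condition $\ell\mid N$.

**(F)** [20, Lemma 12.6 and Proposition 12.13]. If the finite weight $\mu$ occurs in $H$, the vectors of that finite weight form an irreducible Fock module for the Heisenberg algebra generated by the imaginary root spaces. Its vacuum $u_\mu$ is an extremal vector of $H$.

**(W)** ([6, 4, 14] in the untwisted case, [3, 13] in the twisted case). Let $\mu=\sum_ir_i\omega_i^\vee$ be dominant. Every Weyl module of weight $\mu$ has the same character as the Demazure module $U(\mathfrak n)u_{w_0\mu}$. This character is $\prod_i\chi_i^{r_i}$, where $\chi_i$ is the character for $\mu=\omega_i^\vee$.

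We write $d_i$ for the dimension of $\chi_i$. For example, $d_i=\binom{n+1}{i}$ for $\mathfrak g=A_n$ and $d_i=\binom{2n}{i}$ for $\mathfrak g=B_n$. For $\mathfrak g=G_2$ the two values are $8$ and $29$.

**Lemma 1.** *Let $\mu=\sum_ir_i\omega_i^\vee$ be dominant, and let $w$ be a nonzero vector of finite weight $w_0\mu$ in the completion $\hat H=\prod_jH_j$. Then ${\rm ch}\,U(\mathfrak n)w\ge\prod_i\chi_i^{r_i}$.*

*Proof.* By (F), a homogeneous polynomial in the Heisenberg annihilation operators maps the component of $w$ of least depth to $u_{w_0\mu}$. These operators lie in $\mathfrak n$. Thus $U(\mathfrak n)w$ contains a vector

$$w'=u_{w_0\mu}+(\text{terms of greater depth}).$$

Choose homogeneous elements $y_k\in U(\mathfrak n)$ such that the $y_ku_{w_0\mu}$ form a weight basis of the Demazure module. The component of least depth of $y_kw'$ is $y_ku_{w_0\mu}$. Hence the $y_kw'$ are linearly independent, and (W) applies. ∎

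## 5 Evaluation of the degenerate multiplicity

### 5.1 The main theorem

We call $M$ *irreducible* if, at $q=\zeta$, it has no proper nonzero weight-graded subspace stable under all divided powers. This is a condition on the chain alone, and it does not make $M^c$ a semisimple $\mathfrak L$-module.

**Theorem 1.** *Let the chain (2) be irreducible, with $N_0$-admissible site modules. Let $v\in M^c$ be a nonzero vector of dominant reduced weight $\mu=\sum_ir_i\omega_i^\vee$. Then*

$${\rm ch}\,U(\mathfrak L)v\ \ge\ \prod_i\chi_i^{r_i},\qquad \dim U(\mathfrak L)v\ \ge\ \prod_id_i^{\,r_i}.\tag{5}$$

*Equality holds if and only if $v$ is a highest weight vector. In that case $U(\mathfrak L)v$ is the Weyl module.*

By Proposition 2, the operators (4) commute with $\tau$. We obtain the following consequence.

**Corollary 1.** *If the vector $v$ in Theorem 1 is a joint eigenvector of transfer matrices $\tau$, then the joint eigenspace has dimension at least $\prod_id_i^{\,r_i}$.*

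Proposition 1 supplies admissible site modules. The next criterion supplies irreducible chains.

**Proposition 4.** *The chain $M$ is irreducible in each of the following cases. The conditions are imposed for all $j,k$, including $j=k$.*

*(a) All $W_j$ are fundamental, and $z_j/z_k\notin\{\zeta,\zeta^2,\dots,\zeta^{\ell h^\vee}\}$.*

*(b) $\mathfrak g=sl_2$, all $W_j$ have spin $s$, and $z_j/z_k\notin\{\zeta^2,\zeta^4,\dots,\zeta^{4s}\}$.*

*Proof.* We use $q$-characters at roots of unity [16]. The character of $M$ is obtained by putting $q=\zeta$ in the product of the generic $q$-characters of the sites. Every composition factor contributes a dominant monomial, that is, one without negative exponents. It suffices to show that only the product of the highest monomials is dominant.

(a) For a fundamental module with highest monomial $Y_{i,z}$, only variables $Y_{p,zq^m}$ with $0\le m\le\ell h^\vee$ occur. In any other monomial the largest $m$ that occurs is positive, and the variables with this $m$ have negative exponents [15, §6].

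By hypothesis, the points $z\zeta^m$ are pairwise different as $m$ runs over this range and $z$ over the distinct values of the $z_j$. Take a product in which some factor with parameter $z$ is not highest. Among its factors with parameter $z$, the negative exponents at the largest $m$ cannot cancel.

(b) After a common rescaling of the $z_j$, every non-highest monomial of the $j$th site contains $Y_{z_jq^{4s}}^{-1}$. Only the variables $Y_{z_kq^{2m}}$ with $0\le m<2s$ occur with positive exponents. The hypothesis excludes cancellation. ∎

In particular, Theorem 1 covers homogeneous chains of any length: fundamental chains when the order of $\zeta$ exceeds $\ell h^\vee$, and spin $s$ XXZ chains when $2s<N$.

### 5.2 Embedding the chain in a highest weight module

Let $U^+$ be the algebra generated by all $E_i^{(m)}$, $0\le i\le n$. For generic $q$, results like the next lemma are known [2]. Our proof uses extremal vectors in the manner of [1].

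**Lemma 2.** *If $M$ is irreducible, it has no proper nonzero weight-graded subspace stable under $U^+$.*

*Proof.* Let $\lambda$ be the greatest weight of $M$. For $\nu$ in the Weyl orbit of $\lambda$, the space $M_\nu$ is spanned by one vector $v_\nu$. Suppose $\nu(i)=-m\le0$. No weight is longer than $\lambda$, so $F_i^{(k)}v_\nu=0$ for all $k>0$. By (1), $F_i^{(m)}E_i^{(m)}v_\nu=v_\nu$. Hence $E_i^{(m)}v_\nu$ is a nonzero multiple of $v_{s_i\nu}$, where $s_i$ is the reflection in $\alpha_i$.

On the orbit, draw $c_i|\nu(i)|$ arrows from $\nu$ to $s_i\nu$ whenever $\nu(i)<0$. This graph is connected. Each vertex has equal in-degree and out-degree, since $\sum_ic_i\nu(i)=0$. The graph is therefore strongly connected, and $Z=U^+v_\nu$ is independent of $\nu$.

Given $i$, choose $\nu$ with $\nu(i)\le0$. Moving $F_i^{(k)}$ to the right by (1) shows that it preserves $Z$. Thus $Z=M$.

The same argument, with $E$ and $F$ interchanged, applies to the dual of $M$ defined by $\omega$. It shows that this dual is spanned by the functionals $v_\lambda^*\circ y$, where $y$ runs over monomials in $U^+$. So any nonzero weight vector is mapped to a nonzero multiple of $v_\lambda$ by some monomial. It therefore generates $M$ under $U^+$. ∎

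**Proposition 5.** *Under the hypotheses of Theorem 1, there are a dominant weight $\Lambda$ of level $N_0$ and an injective linear map*

$$J:M\longrightarrow\prod_jV^\vee(\Lambda)_j$$

*which preserves finite weights and commutes with all $E_i^{(m)}$.*

*Proof.* We first work over $\mathbb C(q)$.

*Step 1: vertex operators for the sites.* Put $\Lambda^0=N_0\Lambda_0$. Given a dominant $\Lambda^{j-1}$ of level $N_0$, admissibility provides a nonzero functional $\kappa_j$ on $W_j$, supported on a single weight $\nu_j$, with

$$\kappa_j\circ F_i^{\Lambda^{j-1}(i)+1}=0\qquad(0\le i\le n).$$

Put $\Lambda^j=\Lambda^{j-1}+\nu_j$. In the dual module, $\kappa_j$ lies in a sum of irreducible $U_{q_i}(sl_2)$-modules of highest weight at most $\nu_j(i)+2\Lambda^{j-1}(i)$. It follows that $\Lambda^j(i)\ge0$ and $\kappa_j\circ E_i^{\Lambda^j(i)+1}=0$.

This is the condition for the existence of a $q$-vertex operator with leading term $\kappa_j$ [7, 17]. That is, there is an intertwiner into the depth completion,

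$$\Phi_j:V(\Lambda^{j-1})\otimes W_j\to\hat V(\Lambda^j),\qquad \langle v^*_{\Lambda^j},\Phi_j(v_{\Lambda^{j-1}}\otimes w)\rangle=\kappa_j(w).$$

*Step 2: a functional on the chain.* Treat the $z_j$ as indeterminates. Then $z_j^D\,\Phi_j\,(z_j^{-D}\otimes1)$ is an intertwiner for $W_j(z_j)$. Let $\Phi$ be the composite of these $L$ maps. Put $\Lambda=\Lambda^L$ and

$$\kappa(v)=\langle v_\Lambda^*,\Phi(v_{\Lambda^0}\otimes v)\rangle,\qquad v\in M .$$

This functional is supported on the weight $\nu_1+\dots+\nu_L$. Its values are formal power series in $z_1/z_2,\dots,z_{L-1}/z_L$.

If each $w_j$ has weight $\nu_j$, the constant term of $\kappa(w_1\otimes\cdots\otimes w_L)$ is $\prod_j\kappa_j(w_j)$. Indeed, each intermediate vector of depth zero is then a multiple of $v_{\Lambda^j}$. Hence $\kappa\ne0$.

Now $E_iv_{\Lambda^0}=0$, while $v_\Lambda^*$ vanishes on the image of $E_i^{\Lambda(i)+1}$. The intertwining property gives

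$$\kappa\circ E_i^{\Lambda(i)+1}=0\qquad(0\le i\le n).\tag{6}$$

*Step 3: specialization.* Equations (6) form a finite homogeneous linear system with coefficients in $\mathbb C[q^{\pm1},z_1^{\pm1},\dots,z_L^{\pm1}]$. Its rank cannot increase when the $z_j$ are given their numerical values. So it still has a nonzero solution $\kappa$ over $\mathbb C(q)$, supported on the same weight. Rescale $\kappa$ so that its values on the basis of $M$ are polynomials in $q$, not all zero at $\zeta$.

Let $U^-$ be generated by the $F_i$. Since $V(\Lambda)=U^-/\sum_iU^-F_i^{\Lambda(i)+1}$, equations (6) allow us to define

$$J(v)(y\,v_\Lambda)=\kappa(\omega(y)v),\qquad y\in U^- .$$

This map preserves finite weights and commutes with the $E_i^{(m)}$. Its values on the integral lattices lie in $\mathbb C[q^{\pm1}]$, so we may put $q=\zeta$. The specialized map is nonzero, because $J(v)(v_\Lambda)=\kappa(v)$. Its kernel is a proper weight-graded subspace stable under $U^+$, and is zero by Lemma 2. ∎

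### 5.3 Proof of Theorem 1

By Proposition 3, $V^\vee(\Lambda)^c$ is an integrable $\mathfrak a$-module of level one. It has the degree operator $-D/N_0$, with finite-dimensional weight spaces.

Each weight of $V^\vee(\Lambda)$ is obtained from $\Lambda$ by subtracting $k_i\ge0$ copies of the $i$th affine simple root, for each $i$. Reducing each $k_i$ modulo $N_i$ preserves commensurability. Hence the weights of $V^\vee(\Lambda)^c$ lie below finitely many weights, and this module is in category $\mathcal O$. By complete reducibility [20, Theorem 10.7], it is a graded direct sum of irreducible level one modules.

The sign in the definition (4) of $e_i$ depends only on the finite weight. Therefore the restriction of $J$ to $M^c$ commutes with $\mathfrak n$.

The module $U(\mathfrak L)v$ is finite-dimensional, so it contains a nonzero vector $v'$ of reduced weight $w_0\mu$. Since $J$ is injective, $J(v')$ has a nonzero projection $w$ to the completion of some irreducible summand. Then $U(\mathfrak n)w$ is a quotient of $U(\mathfrak n)v'\subset U(\mathfrak L)v$. Lemma 1 gives (5).

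If $v$ is a highest weight vector, $U(\mathfrak L)v$ is a quotient of a Weyl module. By (W) that module has dimension $\prod_id_i^{r_i}$, so (5) forces the quotient map to be an isomorphism.

Conversely, suppose that the dimensions in (5) are equal. Then the characters are equal. The weight $\mu$ thus has multiplicity one in $U(\mathfrak L)v$, and no greater weight occurs. Hence $v$ is a highest weight vector. ∎

### 5.4 Regular Bethe states of the six-vertex model

Consider the six-vertex model with $\zeta=e^{2\eta}$ and inhomogeneities $\xi_1,\dots,\xi_L$. Thus $z_j=e^{\pm2\xi_j}$, where the common sign is a matter of convention. We call the chain *non-resonant* if $\xi_j-\xi_k\not\equiv2\eta\pmod{\pi\sqrt{-1}}$ for all $j,k$. This is condition (b) of Proposition 4, and it holds for the homogeneous chain.

Put $\phi(t)=\prod_j\sinh(t-\xi_j)$ and $Q(t)=\prod_{k=1}^R\sinh(t-t_k)$. The Bethe equations for $t_1,\dots,t_R$ say that the function $\lambda$ defined by

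$$\lambda(t)Q(t)=\phi(t+\eta)Q(t-2\eta)+\phi(t-\eta)Q(t+2\eta)\tag{7}$$

has no poles. A *regular Bethe state* is a nonzero vector $|R\rangle=B(t_1)\cdots B(t_R)|0\rangle$ whose Bethe roots are finite and distinct modulo $\pi\sqrt{-1}$. Its transfer matrix eigenvalue is $\lambda(t)$.

The sectors treated in [9, 10] are $S^Z\equiv0\pmod N$ and, when $N$ is odd and $\zeta^N=1$, also $S^Z\equiv N/2\pmod N$. Deguchi proved that a regular Bethe state in these sectors is a highest weight vector, provided that its roots form an isolated solution of the Bethe equations [10, Theorem 3]. This is the form that the continuity assumption of [9] takes there. A standard Wronskian argument removes it.

**Lemma 3.** *In a non-resonant chain, the roots of a regular Bethe state with $2R\le L$ form an isolated solution of the Bethe equations.*

*Proof.* Let $\tilde Q$ correspond to a nearby solution. Its Bethe vector is nonzero by continuity. The transfer matrices have finitely many joint eigenvalues, so $\tilde Q$ satisfies (7) with the same $\lambda$. Eliminating $\lambda$ shows that

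$$g(t)=\frac{Q(t+\eta)\tilde Q(t-\eta)-Q(t-\eta)\tilde Q(t+\eta)}{\phi(t)}$$

has period $2\eta$. A pole of $g$ would give two zeros of $\phi$ differing by $2\eta$, so $g$ is entire. The leading terms of the numerator cancel, and hence $g\to0$ as ${\rm Re}\,t\to\pm\infty$. Since $g$ also has period $2\pi\sqrt{-1}$, Liouville's theorem gives $g=0$.

It follows that $\tilde Q/Q$ has period $2\eta$. If it had a pole, the roots of $Q$ would contain a complete $N$-string. The product of the $B$ operators over a complete string vanishes [12, 29], contradicting $|R\rangle\ne0$. The two solutions therefore coincide. ∎

**Theorem 2.** *In a non-resonant six-vertex chain, every regular Bethe state with $2R\le L$ in the above sectors is a highest weight vector and generates the Weyl module. Its degenerate multiplicity is $2^r$, where $r=(L-2R)/N$, whatever the multiplicities of its evaluation parameters.*

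*Proof.* By Lemma 3 and [10, Theorem 3], the state is a highest weight vector for the action generated by $S^{\pm(N)}$ and $T^{\pm(N)}$. It thus generates a quotient of a Weyl module of dimension $2^r$.

After a diagonal change of basis, these four operators differ from $E_i^{(N)},F_i^{(N)}$ only by nonzero scalars on each weight space [10, §4]. Both sets of operators therefore generate the same subspace from $|R\rangle$. By Theorem 1 and Propositions 1 and 4, this subspace has dimension at least $2^r$. ∎

These results determine the multiplet generated by a highest weight vector. For the whole eigenspace, which may be larger, they give a lower bound. We make no claim about incommensurate sectors or about the case $\ell\nmid N$.

## 6 Examples

### 6.1 The vacuum state with a double evaluation parameter

In the spin-$\frac12$ chain, let $|I\rangle$ have its down spins at $I=\{j_1<\dots<j_m\}$. Put $z_I=\prod_{j\in I}z_j$ and $\iota(I)=\sum_k(j_k-k)$. The coproduct gives

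$$E_0^{(m)}|0\rangle=\sum_Iz_I\,q^{-\iota(I)}|I\rangle,\qquad F_1^{(m)}|0\rangle=q^{-m(L-m)}\sum_Iq^{\iota(I)}|I\rangle,\qquad E_1^{(m)}|I\rangle=q^{\iota(I)}|0\rangle .\tag{8}$$

Take $N=3$, $\zeta^3=1$, $L=6$ and $(z_1,\dots,z_6)=(1,1,1,1,1,y)$. The coefficient of $(-u)^k$ in the polynomial of [9] is the eigenvalue of $e_1^ke_0^k/(k!)^2=E_1^{(3k)}E_0^{(3k)}$. By (8),

$$P(u)=1-10(1+y)u+yu^2 .$$

If $25y^2+49y+25=0$, the chain is non-resonant and $P$ has a double root. The multiplicity is $4$ by Theorem 2, although the irreducible module with this polynomial has dimension $3$. An example of this kind appears in [10].

### 6.2 A resonant chain

Take $L=2N$ and $z_j=\zeta^{2j}$. The vacuum is a regular Bethe state with $S^Z=N$ and $r=2$. By (8), the vectors $e_0|0\rangle$ and $f_1|0\rangle$ are proportional. In a Weyl module with $r=2$, the corresponding vectors form a basis of the zero weight space. So the vacuum generates a module of dimension $3$.

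Thus the conjecture of [10] does not hold for all inhomogeneities, and irreducibility cannot be dropped from Theorem 1.

### 6.3 The vacuum state of higher spin or higher rank

In the homogeneous spin $s$ chain with $2s<N$ and $2sL=rN$, the vacuum generates a multiplet of dimension $2^r$. No hermiticity of the Hamiltonian is needed.

Take next the homogeneous chain of $27$-dimensional modules of $E_6$, with $\zeta$ of order greater than $12$ and $L=rN$. Here the vacuum generates a multiplet of dimension $27^r$.

### 6.4 A reducible multiplet in a homogeneous chain

Consider the homogeneous vector chain of $so(2n)$, where $n\ge4$, $L=2N$ and the order of $\zeta$ exceeds $2n-2$. The space of reduced weight $\omega_2^\vee$ has dimension $\binom{2N}N>2$. The only greater reduced weight is $2\omega_1^\vee$, that of the vacuum.

A vector $v$ of reduced weight $\omega_2^\vee$ is therefore killed by $\mathfrak L^+$ exactly when $\langle0|x|v\rangle=0$ for all $x\in\mathfrak L^+$. By (W), applied to the dual vacuum, these are at most two independent conditions. Their solution space is nonzero and is stable under $\mathfrak L^0$ and the commuting transfer matrices. It thus contains a transfer matrix eigenvector which is a highest weight vector.

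By Theorem 1, this eigenvector generates the Weyl module of weight $\omega_2^\vee$. As an $so(2n)$-module, that is the sum of the adjoint and trivial representations [14]. The multiplicity is

$$d_2=n(2n-1)+1,$$

whereas the irreducible quotient has dimension $n(2n-1)$. The loop algebra therefore does not act semisimply on this homogeneous chain. Counting by irreducible representations gives the wrong multiplicity here, even though there is only one evaluation parameter.
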